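\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Syzygies in the two center problem beyond Newton's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dullin and Montgomery showed that the syzygy sequences of Euler's two center problem are Sturmian, and asked what happens when the potential $1/r$ is deformed towards $1/r^2$. We treat the potentials $1/r^\alpha$, $1<\alpha<2$, with arbitrary masses. For $\alpha\ge 3/2$ we find all bi-infinite syzygy sequences: they are exactly the sequences without $11$ and $22$. This description fails for $\alpha$ near $1$. For every $\alpha>1$, all Sturmian sequences of lemniscate type survive, and every free homotopy class contains a periodic orbit. The growth rate of the number of periodic syzygy sequences jumps at $\alpha=1$.
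\end{abstract}

\maketitle

\section{Introduction}

Morse and Hedlund \cite{MH} coded straight lines on a torus by the order in which they cross two circles, and named the resulting sequences Sturmian. In celestial mechanics the natural events to record are the syzygies: the moments when three bodies are aligned, each marked by the body in the middle. It is not known which sequences of syzygies occur in the planar three-body problem; see \cite{MM} for nearly equal masses. Dullin and Montgomery \cite{DM} settled the question for the regular tori of Euler's problem of two fixed centers, where the answer is given by Sturmian sequences. Pinzari \cite{P} then proved their conjecture that the rotation number is monotone. Both works rest on separation of variables. At the end of \cite{DM} the authors ask how the count of syzygy sequences changes as Newton's potential is deformed into the strong force potential $1/r^2$.

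For potentials $1/r^\alpha$ with $\alpha\geq 2$, collisions have infinite action. Symbolic dynamics for two centers at positive energy is then known: see \cite{FT} for $\alpha>2$ and \cite{BK,BC} for $\alpha=2$. Less is known for $1<\alpha<2$. Bolotin and Kozlov \cite{BK} obtain chaotic sets at positive energy when $\alpha\ge4/3$. Soave and Terracini \cite{ST} construct symbolic dynamics for $N$ centers at small negative energy, but their symbols are the partitions of the centers into two groups, so for $N=2$ there is only one symbol. Chen and Yu \cite{CY} realize many syzygy sequences for three or more collinear centers.

Here we extend the realization of the lemniscate and planetary sequences of \cite{DM} to all $1<\alpha<2$, and give a complete classification for $3/2\le\alpha<2$. We use the outer arcs of \cite{ST} and the cone geometry of \cite{BK}. The new step is to assemble them, on the universal cover of the plane slit between the centers, into a Frenkel--Kontorova chain whose sites are the crossings of the slit. Aubry--Mather theory then takes the place of integrability.

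\section{Symbolic dynamics}

Our alphabet is $\{1,2,3\}$. A \emph{stutter} is a pair of equal adjacent letters. A bi-infinite sequence or a cyclic word is \emph{admissible} if it contains neither $11$ nor $22$. The stutter $33$ is allowed.

\subsection{Sturmian sequences}
In a $(u,\xi)$-plane, label the line $u=n$ by $1$ for even $n$ and by $2$ for odd $n$. Label every line $\xi=k$, $k\in\Z$, by $3$. A line $\xi=Wu+\xi_0$ with $W>0$ that misses $\Z^2$ reads the sequence
\[
\dots 1\,3^{n_0}\,2\,3^{n_1}\,1\,3^{n_2}\dots,\qquad n_i=\lfloor (i+1)W+\xi_0\rfloor-\lfloor iW+\xi_0\rfloor .
\]
As in \cite{DM}, this is a sequence of \emph{type L} (lemniscate) with rotation number $W$ and intercept $\xi_0$. Replacing all $2$'s by $1$'s, or the reverse, gives \emph{type S} (satellite). The sequence $\dots1212\dots$ is of \emph{type P} (planetary). The main theorem of \cite{DM} says that, for Newton's potential, the collision-free orbits on regular tori have sequences of these three types.

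\subsection{Itineraries}\label{sec:itin}
Label the even integers by $1$ and the odd integers by $2$. The group $\Gamma$ of maps $u\mapsto\pm u+2m$, $m\in\Z$, preserves the labels and acts simply transitively on the intervals $I_j=[j,j+1]$.

Given integers $(j_k)_{k\in\Z}$, write a $3$ for each $k$. Between the $k$th $3$ and the next, write the labels of the integers passed on the direct way from the interior of $I_{j_k}$ to that of $I_{j_{k+1}}$. The result is admissible. The two ends of $I_j$ have different labels, so every admissible sequence with infinitely many $3$'s in both directions arises in this way, uniquely up to $\Gamma$. We call $(j_k)$ its \emph{itinerary}. The type L sequence above has itinerary $j_k=\lfloor (k-\xi_0)/W\rfloor$.

If the sequence repeats a word of even length with $K$ letters $3$, then $I_{j_{k+K}}=\gamma I_{j_k}$ for a fixed $\gamma\in\Gamma$. This $\gamma$ is a translation if $K$ is even and a reflection if $K$ is odd.

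\section{The two center problem and its windows}

Put masses $m_1,m_2>0$, with $m_1+m_2=1$, at the points $c_1=d$ and $c_2=-d$ of the plane $z=x+iy$. With $r_i=|z-c_i|$, the motion is given by
\[
\ddot z=\nabla U,\qquad U=\frac{m_1}{r_1^{\alpha}}+\frac{m_2}{r_2^{\alpha}},\qquad h=\tfrac12|\dot z|^2-U .
\]
We write $\beta=1-\alpha/2$. Orbits of energy $h$ are geodesics of the Jacobi metric $2(U+h)|dz|^2$.

Windows $1$, $2$, $3$ are the intervals $(d,\infty)$, $(-\infty,-d)$, $(-d,d)$ of the $x$-axis. Unless we say otherwise, solutions are collision-free and not contained in the axis. They cross the axis transversally, and the list of windows crossed is the \emph{syzygy sequence}. The \emph{word} of a periodic orbit is the cyclic word read in one period, not necessarily minimal. Its length is even.

Let $\theta_i$ and $J_i$ be the polar angle and the angular momentum about $c_i$, and put $\kappa_i=\alpha m_ir_i^{-\alpha-2}$. Then
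\begin{equation}\label{torque}
\ddot y=-(\kappa_1+\kappa_2)\,y,\qquad \dot J_1=2d\kappa_2\,y,\qquad \dot J_2=-2d\kappa_1\,y .
\end{equation}

\begin{lem}\label{nostutter}
No solution reads $11$ or $22$. No solution with $h\ge0$ reads $33$.
\end{lem}
\begin{proof}
By reflection we may consider an arc in $y>0$. On window $1$ the sign of $J_1$ is that of $\dot y$. An arc that starts there has $J_1$ positive and increasing, so it cannot end there. Window $2$ is similar.

For $h\ge0$ the function $U+h$ is a sum of log-subharmonic functions, so the Jacobi metric has curvature $\le0$. An arc from window $3$ to itself, together with a piece of that window, contains a simple geodesic monogon or bigon enclosing no center. This contradicts the Gauss--Bonnet theorem.
\end{proof}

\begin{lem}\label{closed}
Let $-\min_{[-d,d]}U<h<0$ and $\eps>0$. The syzygy sequences of the solutions of energy $h$ that keep distance at least $\eps$ from the centers form a closed subset of $\{1,2,3\}^\Z$.
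\end{lem}
\begin{proof}
These solutions lie in a compact part of phase space. A limit of them is not contained in the axis, because every such motion of energy $h$ reaches a center. By \eqref{torque} and Sturm comparison, the limit has infinitely many syzygies in both directions. They are transversal, so the sequences converge.
\end{proof}

We use elliptic coordinates
\[
z=d\cosh(\lambda+i\pi u).
\]
The half-plane $\lambda>0$ is the universal cover of the complement of $[-d,d]$. The integer points of the line $\lambda=0$ lie over the centers, and the \emph{edges} $I_j$ between them lie over window $3$. The vertical line $u=n$ lies over the window with the label of $n$. Both $\Gamma$ and $\lambda\mapsto-\lambda$ act by isometries of the Jacobi metric.

\section{Main results: syzygy sequences for $1<\alpha<2$}

The masses and $d$ are arbitrary and fixed. The first result is a complete classification.

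\begin{thm}\label{T1}
Let $3/2\le\alpha<2$. A bi-infinite sequence is a syzygy sequence if and only if it is admissible. A cyclic word is the word of a periodic orbit if and only if it is admissible and of even length. There is $h_0<0$ such that all these sequences and words occur at every energy $h\in(h_0,0)$.
\end{thm}

The second covers the whole interval of exponents.

\begin{thm}\label{T2}
Let $1<\alpha<2$. There is $h_0<0$ such that at every energy $h\in(h_0,0)$ the following are syzygy sequences:
\begin{enumerate}
\item[(a)] the sequence of type P and all sequences of type L, for every $W>0$ and every intercept;
\item[(b)] all sequences in which any two letters from $\{1,2\}$ are separated by at least $n_*$ letters $3$, where $n_*$ is an integer depending on $\alpha$, $h$, $d$ and the masses;
\item[(c)] if $\alpha\ge4/3$, all admissible sequences containing neither $131$ nor $232$.
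\end{enumerate}
If one of these sequences repeats a word of even length, that word is the word of a periodic orbit of energy $h$.
\end{thm}

A further family appears at high energy.

\begin{thm}\label{T3}
Let $1<\alpha<2$ and let $h>0$ be large enough. Every cyclic word $1\,3^{n_1}2\,3^{n_2}\cdots 2\,3^{n_{2s}}$ of even length, with $1$ and $2$ alternating and all $n_i\in\{0,1\}$, is the word of a periodic orbit of energy $h$.
\end{thm}

One might expect Theorem \ref{T1} to hold for all $\alpha>1$. It does not.

\begin{thm}\label{T4}
There is $\alpha_0>1$, depending on the masses, such that for $1\le\alpha<\alpha_0$ no solution of any energy reads the admissible word $131233$.
\end{thm}

We draw two consequences.

\begin{cor}
Let $1\le\alpha<2$. Every free homotopy class of loops in the plane minus the centers contains a periodic orbit if and only if $\alpha\neq1$.
\end{cor}
\begin{proof}
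Up to reflection in the axis, a class is given by a cyclic word of even length without stutters. The class of a loop is found by cancelling the stutters in its word. For $\alpha>1$, insert $3^{2n_*}$ after every $1$ and $2$ of the given word and apply Theorem \ref{T2}(b). For the trivial class use $33$. For $\alpha=1$, by \cite{DM}, the letters $1$ and $2$ of a periodic orbit either alternate or do not both occur. So the class $1312$ is missing.
\end{proof}

\begin{cor}
For even $L$ let $N_\alpha(L)$ be the number of words of length $L$ of periodic orbits, and let $\rho(\alpha)=\liminf N_\alpha(L)^{1/L}$. Then $\rho(1)=1$, whereas
\[
\rho(\alpha)\ge\tfrac12(1+\sqrt5)\quad(1<\alpha<2),\qquad \rho(\alpha)>2.2\quad(4/3\le\alpha<2).
\]
For $3/2\le\alpha<2$ we have $N_\alpha(L)\sim(1+\sqrt2)^L/L$.
\end{cor}
\begin{proof}
Polynomial growth for $\alpha=1$ is shown in \cite{DM}. The words of Theorem \ref{T3} are built from blocks of lengths $1$ and $2$, subject to a parity condition that can be met with the last two letters. This gives Fibonacci growth.

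In Theorem \ref{T2}(c), after a block $13^n$ or $23^n$ there is one choice of the next letter if $n\le1$, and there are two if $n\ge2$. Any such word closes up after appending $33$. So $\rho\ge1/x$, where $x+x^2+2x^3/(1-x)=1$ and $0<x<1$. This gives $1/x=2.205\ldots$

Finally, the transition matrix of admissible sequences has eigenvalues $1\pm\sqrt2$ and $-1$.
\end{proof}

\section{Core of the proof}

Theorems \ref{T1} and \ref{T2} follow from the next proposition, which is proved in sections \ref{sec:cone}--\ref{sec:finish}. In it, $A(u,v)$ is the action of an orbit that leaves the point $u$ of the line $\lambda=0$, travels far out, and falls back to the point $v$.

\begin{prop}\label{prop}
Let $1<\alpha<2$ and let $h<0$ be close enough to $0$. There is a periodic orbit of energy $h$ with word $12$. There are also a uniformly continuous $A:\R^2\to\R$ and a $\delta>0$ with the following properties.
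\begin{enumerate}
\item[(A1)] $A(u,v)=A(v,u)=A(\gamma u,\gamma v)$ for $\gamma\in\Gamma$, and $A(u,v)\to\infty$ as $|u-v|\to\infty$.
\item[(A2)] $A(u,v)+A(u',v')\le A(u,v')+A(u',v)$ for $u\le u'$, $v\le v'$.
\item[(A3)] Let $n\in\Z$, $u_\pm\in\R$ and $F(u)=A(u_-,u)+A(u,u_+)$. Then
\[
\min_{[n-1,n+1]}F\le F(n)-\delta .
\]
If $\alpha\ge3/2$, or if $\alpha\ge4/3$ and $\max(u_-,u_+)\ge n$, the same holds for the minimum over $[n,n+1]$.
\item[(A4)] Let $(u_k)_{k\in\Z}$ keep distance $\ge\eps>0$ from $\Z$. Suppose each $u_k$ is a local minimum point of $F_k(u)=A(u_{k-1},u)+A(u,u_{k+1})$. Then some solution of energy $h$ has itinerary $\lfloor u_k\rfloor$, and its distance from the centers is bounded below in terms of $\eps$ alone. If $u_{k+K}=\gamma u_k$, with $K$ and $\gamma$ as in section \ref{sec:itin}, the solution can be chosen to close after $K$ letters $3$.
\end{enumerate}
\end{prop}

Fix $\eps>0$ so that every function $F$ as in (A3) changes by at most $\delta/2$ over a distance $\eps$.

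Each of the families in Theorem \ref{T1} and Theorem \ref{T2}(b),(c) is in the closure of its periodic members with at least two $3$'s per period: append enough $3$'s to a finite piece and repeat. Likewise, every finite piece of a type L sequence occurs in one with rational $W$. By Lemma \ref{closed} it therefore suffices to treat periodic sequences, and to do so by configurations $(u_k)$ at distance $\ge\eps$ from $\Z$.

\subsection{Theorem \ref{T1} and Theorem \ref{T2}(c)}\label{sec:box}
Necessity in Theorem \ref{T1} is Lemma \ref{nostutter}. Take an admissible word of even length with $K$ letters $3$. If $K=0$, it is a power of $12$. If $K=1$, it contains $131$ or $232$; this case is treated at the end of section \ref{sec:finish}. For $K\ge2$, minimize
\begin{equation}\label{sum}
\sum_{k=1}^K A(u_{k-1},u_k)\qquad\text{subject to}\quad u_k\in I_{j_k},\quad u_{k+K}=\gamma u_k .
\end{equation}
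Each $u_k$ minimizes $F_k$ on $I_{j_k}$. If $\alpha\ge3/2$, then (A3) and its mirror image show that $u_k$ is farther than $\eps$ from both ends of this interval, and (A4) applies.

The same holds for $\alpha\ge4/3$ unless $j_{k-1}$ and $j_{k+1}$ are both smaller or both larger than $j_k$. That happens only in the middle of $131$ or $232$.

\subsection{Theorem \ref{T2}(a)}
Let $W=p/q$ in lowest terms. Minimize $\sum_{k=1}^{2p}A(u_{k-1},u_k)$ over \emph{all} configurations with $u_{k+2p}=u_k+2q$. Minimizers exist by (A1). By (A3) they keep distance $\eps$ from $\Z$, so (A4) applies. We must identify the itinerary.

Suppose first that $A$ is smooth with $\partial_u\partial_vA<0$. Then two minimizers are either equal or strictly ordered at every site. This is Aubry's lemma \cite{AL,B}: their pointwise minimum is a minimizer by (A2), and two weakly ordered critical configurations that touch must coincide.

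Write $u_k=kq/p+c+w_k$, with $w_k$ periodic of mean zero. For $i,n\in\Z$, the configuration $u_k^*=2n-u_{2i-k}$ is also a minimizer, by (A1). The difference $u^*-u$ has mean $2(n-iq/p-c)$, and its value at $k=i$ is $2(n-u_i)$. These two numbers must have the same sign. Hence
\begin{equation}\label{sturm}
\lfloor u_k\rfloor=\lfloor (qk+m)/p\rfloor\quad\text{for all }k,\qquad\text{with } m=\lfloor pc\rfloor .
\end{equation}

In general, convolve $A$ with a radial mollifier and add a small positive multiple of $(u-v)^2$. This preserves (A1) and makes $\partial_u\partial_vA<0$. Normalize the minimizers of these approximations by $u_0\in[0,2]$. A subsequence converges to a minimizer for $A$. The limit avoids $\Z$, so it satisfies \eqref{sturm} for some $m\in\Z$.

The symmetries $u_k\mapsto u_{k+1}$, $u_k\mapsto u_k+2$ and $u_k\mapsto-u_{-k}$ replace $m$ by $m+q$, $m+2p$ and $-1-m$. Since $\gcd(q,2p)\le2$, every integer $m$ occurs. So every type L itinerary with rotation number $p/q$ is realized. The orbit closes after $2(p+q)$ letters, and every even period of the sequence is a multiple of this number.

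\subsection{Theorem \ref{T2}(b)}
Put $\ell=\min_uA(u,u)$. By (A1) and (A2),
\begin{equation}\label{diag}
A(u,v)\ge\tfrac12\big(A(u,u)+A(v,v)\big)\ge\ell .
\end{equation}
For $x,y\in[0,1]$, let $B_m(x,y)$ be the minimum of $\sum_{i=1}^m(A(x_{i-1},x_i)-\ell)$ over chains in $[0,1]$ from $x_0=x$ to $x_m=y$. The next lemma is an insertion and deletion argument in the style of Morse \cite{M}.

\begin{lem}\label{chain}
$B_{m+1}-B_m\to0$ uniformly as $m\to\infty$.
\end{lem}
\begin{proof}
Resting at a minimum point of $A(x,x)$ shows that $0\le B_m\le C$, with $C$ independent of $m$. So some link of an optimal chain costs at most $C/m$. By \eqref{diag}, one of its ends has $A(x_i,x_i)-\ell\le C/m$. Repeating this term gives $B_{m+s}\le B_m+sC/m$.

Conversely, fix $Q<m$ and take an optimal chain with $m+1$ links. Among $x_1,\dots,x_{Q+1}$, two terms $x_i,x_{i+s}$ are within $1/Q$ of each other. Deleting $x_i,\dots,x_{i+s-1}$ gives $B_{m+1-s}\le B_{m+1}+\omega(1/Q)$, where $\omega$ is a modulus of continuity of $A$. Hence $B_m\le B_{m+1}+\omega(1/Q)+QC/(m-Q)$. Let $m\to\infty$ and then $Q\to\infty$.
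\end{proof}

Choose $n_*\ge3$ so that $|B_{m+1}-B_m|<\delta/4$ for $m\ge n_*-2$. The itinerary of a sequence in (b) moves by steps $0,\pm1$, and its constant runs have at least $n_*$ terms. Take a minimizer of \eqref{sum}, and suppose that $u_k\in[n,n+1]=I_{j_k}$ is within $\eps$ of $n$; the other end is symmetric. By (A3) there is $v\in[n-1,n+1]$ with $F_k(v)\le F_k(u_k)-\delta/2$. By minimality, $v<n$.

If neither of $j_{k\pm1}$ equals $n-1$, then $u_{k\pm1}\ge n$. Now (A1) and (A2) give $F_k(2n-v)\le F_k(v)$, which contradicts minimality.

Otherwise $k$ is at one end of its run, and the adjacent run lies in $[n-1,n]$. Replacing $u_k$ by $v$, periodically, lowers the sum by at least $\delta/2$. It also moves one term from the first run to the second. If the two runs coincide modulo the period, a shift of indices restores the constraints. If not, keep the end terms of the two modified runs and join them by optimal chains of the original lengths. This restores the constraints at a cost less than $\delta/2$. In both cases minimality is contradicted. So all $u_k$ keep distance $\eps$ from $\Z$, and (A4) applies.

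\section{Collisions}\label{sec:cone}

Near a center the Jacobi metric is almost a flat cone. This observation and the thresholds $\alpha=2-2/k$ are found in \cite{BK}. Below, $\theta$ is a real-valued polar angle about $c_i$.

\begin{lem}\label{chord}
Let $0<\Theta<\pi/\beta$. For every small $r_0$ there is $\delta>0$ with the following property. Let $s_0$ be the Jacobi distance from $c_i$ to the circle $r_i=r_0$. Any two points of the circle, with angles differing by at most $\Theta$, are joined in the punctured disc by a curve of length at most $2s_0-\delta$, along which $\theta$ passes monotonically from one value to the other.
\end{lem}
\begin{proof}
With $s=\sqrt{2m_i}\,r_i^\beta/\beta$, the metric is $(1+o(1))(ds^2+s^2\,d(\beta\theta)^2)$ as $r_i\to0$. The chord for the flat metric has length at most $2s_0\sin(\beta\Theta/2)(1+o(1))$, and $\beta\Theta<\pi$.
\end{proof}

Note that $\pi/\beta$ equals $2\pi$, $3\pi$, $4\pi$ at $\alpha=1$, $4/3$, $3/2$.

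\section{Outer arcs and legs}

Scaling shows that $h$ and $d$ matter only through $hd^\alpha$. As in \cite{ST}, we fix the energy, here $h=-\beta/2$, and take $d$ small. Write $r=|z|$, and let $J$ be the angular momentum about $0$. As $d\to0$ we have $U\to r^{-\alpha}$, smoothly on compact sets away from $0$. The Jacobi metric is nondegenerate on a neighborhood of the unit disc. Along solutions,
\begin{equation}\label{virial}
\frac{d^2}{dt^2}\,\frac{r^2}2=\frac1r\,\partial_r\big(r^2(U+h)\big)\longrightarrow 2\beta r^{-\alpha}-\beta\qquad(d\to0).
\end{equation}
So for fixed $r_*\in(0,1)$ and small $d$, this quantity is at least $\beta/2$ near the annulus $r_*\le r\le1$.

Let $\Sigma$ be the strip $\{\lambda\ge0,\ r\le1\}$ in the $(u,\lambda)$-plane. Its \emph{bottom} is the line $\lambda=0$, with coordinate $u$. Its \emph{top} covers the unit circle. On the top we use the coordinate $a$, where $\pi a$ is the lifted polar angle. The group $\Gamma$ acts on $a$ as it does on $u$.

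\subsection{Outer arcs}
For $d=0$, a solution that leaves the unit circle outwards with small $J$ returns to it transversally. In doing so it turns through the angle $\Phi(J)=J\int r^{-2}dt$, and $\Phi'(0)>0$. Fix $J_0>0$ so that this holds, with $\Phi'>0$, for $|J|\le3J_0$. Put $w=\Phi(2J_0)/\pi$.

For small $d$ the return map is $C^1$-close to this one. So for $|b-a|\le w$ there is exactly one \emph{outer arc} from $a$ to $b$ with initial angular momentum $|J|<3J_0$. Both $J$ and the final angular momentum $J'$ are within $J_0$ of $\Phi^{-1}(\pi(b-a))$. Let $S(a,b)=\int|\dot z|^2dt$ be the action of this arc. The first variation formula gives $dS=\pi(J'\,db-J\,da)$. Therefore
\begin{equation}\label{S}
\partial_a\partial_bS<0,\qquad\text{and}\qquad \pm J'>J_0\ \text{ when } b-a=\pm w .
\end{equation}
By uniqueness, $S(a,b)=S(b,a)=S(\gamma a,\gamma b)$ for $\gamma\in\Gamma$.

\subsection{Legs}
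The centers are at finite Jacobi distance, so $\Sigma$ is a complete, locally compact length space. Let $D(u,a)$ be the distance in $\Sigma$ from the bottom point $u$ to the top point $a$. A shortest path from $u$ to $a$ is called a \emph{leg}.

\begin{lem}\label{legs}
Let $d$ be small.
\begin{enumerate}
\item[(i)] A locally shortest curve in $\Sigma$ that is not contained in an edge meets the boundary of $\Sigma$ only at its ends. It is an orbit, and it is transversal to the boundary at any such end other than a center.
\item[(ii)] Every leg arrives at the top with $|J|<J_0$.
\item[(iii)] For a leg starting at an integer $n$, let $\theta\in[-\pi,\pi]$ be the angle about that center, measured from the line $u=n$ and positive towards $u>n$. There is $\eta>0$, independent of the leg, such that $|\theta|\le\pi-\eta$ until the leg first reaches $r_i=d$. If $a\ge n$, some leg from $n$ to $a$ has $\theta\ge0$ there.
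\end{enumerate}
\end{lem}
\begin{proof}
(i) A neighborhood of an integer point in $\Sigma$ is a slit disc of angle $2\pi<\pi/\beta$. By Lemma \ref{chord}, the curve has no integer point in its interior.

Near other bottom points, folding by $\lambda\mapsto|\lambda|$ shows that the curve is a geodesic. If it were tangent to the bottom, it would run along it, and so lie in one edge.

By \eqref{virial}, radial projection from a thin outer collar onto the top does not increase length. So the curve is a geodesic near the top too. There $r^2$ is strictly convex in time, which excludes tangency.

(ii) Choose $r_*$ with $2r_*^\beta<J_0/2$. When the leg last crosses $r=r_*$, it has $|J|\le r_*\sqrt{2U}\le2r_*^\beta$. By \eqref{virial}, the remaining time is bounded independently of $d$. The torque on the annulus tends to $0$ with $d$.

(iii) A leg from $n$ that is not contained in the line $u=n$ has no interior point on it. Otherwise, reflecting its initial part would give a shortest path with a corner. So $\theta$ has a constant sign, and reflection gives the last claim.

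At the center $J_i=0$, since $|J_i|=O(r_i^\beta)$. By \eqref{torque}, $|\theta|$ is therefore nondecreasing, and it suffices to bound it at $r_i=d$. If there were no such bound, a limit of legs would touch the bottom at an interior point. That limit is a leg or an infinite shortest ray, contrary to (i).
\end{proof}

The orbit with word $12$ is now easy to find. Minimize the distance in $\Sigma$ from a point to its translate by $u\mapsto u+2$. The translates of a minimizing path form a locally shortest curve. By Lemma \ref{legs}(i) it is a periodic orbit in $\lambda>0$, and by Lemma \ref{nostutter} its word is $12$.

\section{Finishing the proof of Proposition \ref{prop}}\label{sec:finish}

Define
\[
E(u,a,b,v)=D(u,a)+S(a,b)+D(v,b),\qquad A(u,v)=\min_{|b-a|\le w}E(u,a,b,v).
\]

\emph{Proof of (A1).} The symmetries are those of $D$ and $S$. Crossing a unit vertical strip costs a definite length, so $D(u,a)\to\infty$ as $|u-a|\to\infty$. Hence the minimum exists and $A$ is coercive. Also $|A(u,v)-A(u',v)|$ is at most the Jacobi distance from $u$ to $u'$, which gives uniform continuity.

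\emph{Proof of (A2).} For $u<u'$ and $a<a'$, a leg from $u$ to $a'$ meets a leg from $u'$ to $a$. Exchanging their tails shows that $D$ satisfies the inequality in (A2). So does $S$, by \eqref{S}: if $(a,b')$ and $(a',b)$ lie in the band $|b-a|\le w$, with $a\le a'$ and $b\le b'$, then so does the rectangle they span. With $\wedge$ and $\vee$ denoting coordinatewise minimum and maximum, we get
\begin{equation}\label{lattice}
E(X\wedge Y)+E(X\vee Y)\le E(X)+E(Y).
\end{equation}
Apply this to optimal quadruples for $(u,v')$ and $(u',v)$.

\emph{Proof of (A3).} The value $F(n)$ involves two legs from $n$, ending at points $a_\pm$ of the top. Let $P_\pm$ be their first points on a small circle $r_i=r_0$, with angles $\theta_\pm$ as in Lemma \ref{legs}(iii).

Unfold across the edge $[n,n+1]$, which is $\theta=\pi$. The mirror image of $P_+$ has angle $2\pi-\theta_+$, so it is separated from $P_-$ by the angle
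\[
\Theta_+=2\pi-\theta_--\theta_+ .
\]
Suppose Lemma \ref{chord} applies to this angle. Folding its curve back gives a path in $\Sigma$ from $P_-$ to a point $v\in(n,n+1)$ and on to $P_+$. Hence
\[
D(v,a_-)+D(v,a_+)\le D(n,a_-)+D(n,a_+)-\delta,
\]
and so $F(v)\le F(n)-\delta$. For the edge $[n-1,n]$ the corresponding angle is $\Theta_-=2\pi+\theta_-+\theta_+$. There are three cases.
\begin{itemize}
\item One of $\Theta_\pm$ is at most $2\pi$, and $2\pi<\pi/\beta$ for all $\alpha>1$.
\item Always $\Theta_+\le4\pi-2\eta$, which is less than $\pi/\beta$ for $\alpha\ge3/2$.
\item Suppose, say, $u_+\ge n$. Apply \eqref{lattice} to an optimal quadruple $X=(n,a_+,b,u_+)$ and its mirror image $Y$ in $n$. Then $X\wedge Y$ is the mirror image of $X\vee Y$, so $X\vee Y$ is optimal too. We may thus assume $a_+\ge n$ and $\theta_+\ge0$. Then $\Theta_+\le3\pi-\eta$, which is less than $\pi/\beta$ for $\alpha\ge4/3$.
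\end{itemize}
In each case the bound on the angle is independent of $n$ and $u_\pm$. So $r_0$ and $\delta$ can be chosen independently of them.

\emph{Proof of (A4).} Let $(a_k,b_k)$ be optimal for $A(u_k,u_{k+1})$. If $|b_k-a_k|=w$, then moving $b_k$ towards $a_k$ would lower $E$, by \eqref{S} and Lemma \ref{legs}(ii). So both points can be varied freely. The first variation shows that the angular momenta agree where the legs meet the outer arc. The energies and the signs of $\dot r$ agree as well. The first leg, the outer arc and the reversed second leg therefore form one orbit from $u_k$ to $u_{k+1}$ in $\lambda>0$. By Lemma \ref{nostutter} it crosses exactly the vertical lines between $u_k$ and $u_{k+1}$, in order.

Next, $u_k$ is a local minimum point of $D(\cdot,b_{k-1})+D(\cdot,a_k)$. So the two legs from $u_k$ have opposite velocity components along the bottom, and equal components normal to it. Place the $k$th orbit in the half-plane $(-1)^k\lambda\ge0$. The pieces then join to a solution with itinerary $\lfloor u_k\rfloor$.

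For the distance from the centers, apply Lemma \ref{chord} with $\Theta=2\pi$ and with $r_0$ so small, in terms of $\eps$, that no $u_k$ lies in the discs. A leg passing within Jacobi distance less than $\delta/2$ of a center, with $\delta$ from that lemma, could be shortened. The outer arcs stay in $r\ge1$.

If $u_{k+K}=\gamma u_k$, choose the pieces equivariantly. The map $(u,\lambda)\mapsto(\gamma u,(-1)^K\lambda)$ does not change $z$, so the solution closes. \qed

\medskip
It remains to treat the case $K=1$ of section \ref{sec:box}. Here $\gamma$ is a reflection, and we minimize $A(u,\gamma u)$ over $I_{j_0}$. If $(a,b)$ is optimal at the minimum point $u_0$, then
\[
A(u,\gamma u)\le D(u,a)+D(u,\gamma b)+S(a,b),
\]
with equality at $u_0$. The proofs of (A3), for $\alpha\ge3/2$, and of (A4) use only such a bound by two legs. So $u_0\notin\Z$, and we obtain the required orbit. This completes the proofs of Theorems \ref{T1} and \ref{T2}.

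\section{High energy and the Newtonian limit}

In this section $d=1$.

\begin{proof}[Proof of Theorem \ref{T3}]
This is an anti-integrable limit in the sense of \cite{BT}. Put $\mu=1/h$ and use the metric $(1+\mu U)|dz|^2$. Its geodesics solve $\ddot z=\frac\mu2\nabla U$, $|\dot z|^2=1+\mu U$. Let $D_k(\lambda,\lambda')$ be the distance, within the strip $k\le u\le k+1$, from height $\lambda$ on its left side to height $\lambda'$ on its right side. As in Lemma \ref{legs}(i), shortest paths are orbits that meet the sides only at their ends. Comparison with the Euclidean distance and with a path along the axis gives
\[
0\le D_k(\lambda,\lambda')-\cosh\lambda-\cosh\lambda'\le\eps_\mu:=\int_\R\big(\sqrt{1+\mu U}-1\big)\,dx .
\]
Since $1<\alpha<2$, we have $\eps_\mu\to0$ as $\mu\to0$.

Choose signs $e_k$ with $e_k=(-1)^{n_k}e_{k-1}$. They have period $2s$, because the word has even length. Minimize $\sum_{k=0}^{2s-1} D_k(\lambda_k,\lambda_{k+1})$ over periodic sequences with $e_k\lambda_k\ge0$. Comparison with $\lambda_k=0$ gives $\cosh\lambda_k\le1+\eps_\mu$. Each arc thus has Euclidean length at most $2+3\eps_\mu$. So it lies within $o(1)$ of $[-1,1]$, uniformly in the word.

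Suppose $\lambda_k=0$, say at $c_1$. Follow either adjacent arc from the center while $r_1\le1$, with Euclidean arclength $\sigma\le3$. There
\[
\tfrac12\,\tfrac{d^2}{dt^2}r_1^2=1+\mu\beta m_1r_1^{-\alpha}+O(\mu)>0,
\]
so $r_1$ increases. By \eqref{torque}, $|J_1|\le C\mu r_1\sigma$, and hence $r_1|d\theta_1/d\sigma|\le C\mu\sigma$. For small $\mu$ this gives first $dr_1/d\sigma\ge1/2$, and then $|d\theta_1/d\sigma|\le2C\mu$. So near the center each of the two arcs makes an angle $\pi+o(1)$ with the half-line $u=k$, $e_k\lambda>0$. Since $2\pi+o(1)<\pi/\beta$, Lemma \ref{chord} gives a shortcut across that half-line, a contradiction.

Thus all $\lambda_k\ne0$, and the arcs join to a periodic orbit. By Lemma \ref{nostutter} each arc crosses $\lambda=0$ at most once. It does so exactly when the sign $e_k$ changes, so the orbit has the given word.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
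Suppose that solutions $z_n$, with exponents $\alpha_n\in[1,3/2]$ tending to $1$, read $131233$. Their energies satisfy $h_n<0$, by Lemma \ref{nostutter}. Also $h_n\ge-1$, because $z_n$ crosses the line $x=0$, where $U\le1$. We pass to subsequences freely, and assume $h_n\to h\in[-1,0]$.

\emph{Step 1: the limit equations.} Put $\nu=\pi u$ and $\zeta=\lambda+i\nu$, so that $r_{1,2}=\cosh\lambda\mp\cos\nu$. Let $\chi$ be a smooth function of $r_1r_2$, positive away from the centers, equal to $r_1r_2$ near them and to $1$ far from them. Define $\tau$ by $dt=r_1r_2\,\chi^{(\alpha-1)/2}d\tau$, and put $V=\chi^{\alpha-1}r_1r_2(U+h)$. The equations of motion become
\begin{equation}\label{reg}
\zeta''=\nabla V+\tfrac{1-\alpha}2\,(\nabla\log\chi\cdot i\zeta')\,i\zeta',\qquad \tfrac12|\zeta'|^2=V .
\end{equation}
The functions $V_n$ converge in $C^1$ on compact sets to the separated Newtonian expression
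\[
V_\infty=\cosh\lambda+h\cosh^2\lambda+(m_1-m_2)\cos\nu-h\cos^2\nu .
\]
Moreover $\partial_\nu V_n$ is uniformly bounded on the whole plane.

Let $\tau=0$ at the first $3$, and let $\mathcal T_n=[\tau_n^-,\tau_n^+]$ run from the first $1$ to the $2$. Choose the lift with $0<\nu_n(0)<\pi$. Then $\nu_n=0$ at both $1$'s, $\nu_n(\tau_n^+)=-\pi$, and $|\nu_n|\le\pi$ on $\mathcal T_n$.

The last term of the first equation in \eqref{reg} vanishes far from the centers. Near them, $\nabla\log\chi\cdot i\zeta'=-(\theta_1+\theta_2)'$. By \eqref{torque}, each $\theta_i$ has total variation at most $2\pi$ between consecutive syzygies. So that term tends to $0$ in $L^1(\mathcal T_n\cap[-T,T])$ for each $T$.

The initial data converge to those of a solution $\zeta=\lambda+i\nu$ of $\zeta''=\nabla V_\infty$. By Gronwall's inequality, $\zeta_n-\zeta\to0$ in $C^1$ on the part of $\mathcal T_n$ in any compact interval on which $\zeta$ exists. The component $\nu$ solves an equation of its own and exists for all $\tau$. The component $\lambda$ can blow up if $h=0$.

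\emph{Step 2: $\nu_n-\nu\to0$ in $C^1$ on $\mathcal T_n\cap[-T,T]$.} On this set $\nu_n'$ is bounded, by Step 1. For large $r$ we have $J=\nu'+O(1/r)$, so $J$ is bounded there. Hence there is $R_0$ such that $\ddot r\le-\frac12r^{-\alpha-1}$ for $r\ge R_0$.

During a visit to $r\ge R_0$, with maximum radius $r_m$, the radius is concave in $t$, and
\[
\alpha\dot r^2\ge r^{-\alpha}-r_m^{-\alpha}\ge(1/r-1/r_m)^\alpha .
\]
Since $d\tau\le2r^{-2}dt$, the visit spends $\tau$-time $O(R^{-1/4})$ in $r\ge R$, for $R\ge R_0$. The number of visits that reach $2R_0$ is bounded, because passing from $R_0$ to $2R_0$ takes a definite time. It follows that $\partial_\nu V_n(\zeta_n)-\partial_\nu V_\infty(\nu_n)\to0$ in $L^1$. Gronwall's inequality gives the claim.

\emph{Step 3: the contradiction.} The potential for $\nu$ is even and $2\pi$-periodic. So either $\nu$ rotates, with $|\nu'|$ bounded below, or it does not take both of the values $0$ and $-\pi$.

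If $\nu$ rotates, Step 2 shows that the intervals $\mathcal T_n$ are bounded and that $\nu_n$ is strictly monotone on them. But $\nu_n$ vanishes twice. So $\nu$ does not rotate, and then Step 2 forces $\tau_n^+\to\infty$. Thus for each $T$ and all large $n$, the solution $z_n$ has at most one syzygy in $(0,T]$, and that syzygy is not a $3$. We show that this is impossible.

Suppose $\lambda'(0)\ne0$ and $h<0$. Then $\lambda$ is periodic and changes sign at a positive time. This produces a $3$.

Suppose $\lambda'(0)\ne0$ and $h=0$. Then $|\lambda|$ passes any large level $\Lambda$ in finite time. By Step 2, $|\nu_n'|\le1+\sup|\nu'|$ for large $n$, so $R_0$ can be taken independent of $T$. Hence $|\lambda_n|$ returns to $\Lambda$ in bounded time. Start a new limit solution from the return points. It has the same $\nu$, and hence the same value of $\frac12\lambda'^2-\cosh\lambda$. This value exceeds $-1$, so the new solution crosses $\lambda=0$ transversally. Again there is a $3$.

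Finally suppose $\lambda'(0)=0$. Then $\lambda\equiv0$, and $\frac12\nu'^2=V_\infty(0,\nu)$ is positive for $\nu\in\pi\Z$. Either $\nu$ crosses $\pi\Z$ transversally at two positive times, or it eventually keeps away from $\pi\Z$. In the first case $z_n$ has two syzygies in a fixed interval $(0,T]$. In the second case the same follows from Sturm comparison in \eqref{torque}.
\end{proof}

\section{Additional remarks}

{\bf Remark}: Fix $\alpha>1$ and $h\in(h_0,0)$. The solutions of Theorem \ref{T2}(b) lie in a compact collision-free invariant set. The return map of this set to the axis factors onto a subshift of positive entropy. So the flow has positive topological entropy at small negative energy, also for $1<\alpha<4/3$.

{\bf Remark}: In \cite{DM} the absence of $11$ and $22$ for satellite orbits rests on a numerical check of the rotation number. Lemma \ref{nostutter} proves it for every orbit and every exponent.

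\section{Conclusion}

Among the exponents $1\le\alpha<2$, the restriction to Sturmian sequences is peculiar to Newton's. The lemniscate Sturmian sequences themselves persist throughout, as minimizers of a chain. From $\alpha=3/2$ on, the only remaining restriction is the one imposed by the sign of the torque.

\section{Some open problems}

{\sc The threshold.} We have no complete classification for $1<\alpha<3/2$. By Theorems \ref{T1} and \ref{T4}, the infimum of the exponents at which all admissible sequences occur lies in $(1,3/2]$. We do not know its value, nor how it depends on the masses.

{\sc Satellite sequences.} Our theorems realize type S for $W\ge1$ when $\alpha\ge3/2$, for $W\ge2$ when $\alpha\ge4/3$, and for $W\ge n_*$ in general. Do all satellite sequences of Euler's problem persist for $\alpha$ slightly above $1$?

{\sc Spin.} The other deformation proposed in \cite{DM} rotates the centers and ends at the restricted three-body problem. It destroys the reflection symmetry on which our construction depends, and we leave it open.

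\end{document}
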